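\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Endomorphisms of cones]{Endomorphisms of cones and rational connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the punctured affine cones whose endomorphism monoid is highly transitive: they are exactly the cones over rationally connected varieties. On any other cone the monoid is not even $2$-transitive. In particular, high transitivity holds for the cones over all Fano manifolds, including those not known to be unirational. This property was previously derived from Gromov ellipticity. We do not decide whether rationally connected, or even unirational, projective manifolds are elliptic. We show that this would solve the Beckmann--Black problem over every extension of the ground field.
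\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section*{Introduction}
The ground field $\kk$ is uncountable, algebraically closed and of characteristic zero. Varieties are irreducible, and all maps are algebraic. A smooth variety $X$ is \emph{elliptic} if there are a vector bundle $p\colon E\to X$ and a morphism $s\colon E\to X$ such that, for each $x\in X$, the restriction $s|_{E_x}$ sends the origin to $x$ and is smooth there. Such a triple $(E,p,s)$ is a \emph{dominating spray}, see \cite{Gro89}.

The monoid $\End(Y)$ of endomorphisms of a variety $Y$ is \emph{$m$-transitive} if any $m$-tuple of distinct points of $Y$ can be sent to any other by an endomorphism. It is \emph{highly transitive} if this holds for all $m$. An \emph{$\A^1$-curve} in $Y$ is the image of a nonconstant morphism $\A^1\to Y$.

Given a projective variety $X$ and an ample line bundle $L$ on $X$, the \emph{punctured cone} over $(X,L)$ is the quasiaffine variety
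\[
Y=\Spec\Big(\bigoplus_{j\ge0}H^0(X,L^{j})\Big)\setminus\{\text{vertex}\}.
\]
Kaliman and Zaidenberg \cite{KZ23} proved that $Y$ is elliptic when $X$ is a smooth rational surface, a flag variety, or one of certain blowups. Using Kusakabe's surjection theorem \cite{Kus22}, they deduced that $\End(Y)$ is highly transitive. The ellipticity of cones was later established over uniformly rational manifolds \cite{AKZ24} and over smooth cubic hypersurfaces of dimension at least two \cite{KZ24}; see also \cite{Kal24}. This approach can only reach unirational varieties. Our main result gives the exact condition.

\begin{thm}\label{mthm}
Let $X$ be a projective variety of positive dimension, possibly singular, let $L$ be an ample line bundle on $X$, and let $Y$ be the punctured cone over $(X,L)$. The following are equivalent:
\begin{itemize}
\item[(a)] $X$ is rationally connected;
\item[(b)] every finite subset of $Y$ lies on an $\A^1$-curve in $Y$;
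\item[(c)] $\End(Y)$ is highly transitive;
\item[(d)] $\End(Y)$ is $2$-transitive.
\end{itemize}
If $X$ is smooth and these conditions hold, then every morphism $S\to Y$ from a finite closed subscheme $S\subset\A^1$ extends to a morphism $\A^1\to Y$.
\end{thm}

Thus the transitivity of $\End(Y)$ does not depend on the polarization, and it is a birational invariant of $X$. Fano manifolds are rationally connected \cite[Chapter V]{Kol96}, whereas a smooth hypersurface of degree $d>n$ in $\PP^n$ has a nonzero canonical form. Hence we obtain the following corollary.

\begin{cor}\label{cor:fano}
The endomorphism monoid of any punctured cone over a Fano manifold is highly transitive. If a form $F$ of degree $d$ defines a smooth hypersurface in $\PP^n$, $n\ge2$, then the endomorphism monoid of $\{F=0\}\setminus\{0\}\subset\A^{n+1}$ is highly transitive if and only if $d\le n$.
\end{cor}

For instance, this applies to every smooth quartic threefold, although a general one is not known to be unirational. For affine varieties the analog of the equivalence of (b) and (c) holds without any further assumption.

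\begin{thm}\label{thm:affine}
Let $V$ be an affine variety of positive dimension and let $m\ge2$. Then $\End(V)$ is $m$-transitive if and only if any $m$ points of $V$ lie on an $\A^1$-curve.
\end{thm}

This is a counterpart for endomorphisms of the relation between multiple transitivity of the automorphism group and flexibility, cf.\ \cite{Arz18}. The two kinds of transitivity are far apart. Already the anticanonical cone over a smooth cubic surface carries no nontrivial $\mathbb G_{\rm a}$-action \cite{CPW16}.

The motivation for Theorem \ref{mthm} is the following problem, which goes back to \cite{Gro89}.

\medskip
\noindent{\bf Question.} \emph{Is every unirational, or even every rationally connected, projective manifold elliptic?}
\medskip

The answer is affirmative for retract rational manifolds \cite{Ban24} and for several families of Fano manifolds \cite{KZ24,DKZ26,Zai26}. The holomorphic analog holds for all rationally connected manifolds \cite{ADGWX26}. In the algebraic category even a generic version is open \cite{KM26}.

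We do not settle this Question. Theorem \ref{mthm} establishes the expected transitivity for all rationally connected varieties, but it produces no sprays. The endomorphisms we construct have one-dimensional images. In particular, we do not obtain the stronger transitivity on arbitrary zero-dimensional subschemes considered in \cite[Appendix A]{KZ23}. Proposition \ref{prop:BB} gives a measure of the remaining difficulty: an affirmative answer for models of linear quotients $V/G$ alone would solve the Beckmann--Black problem for all finite groups over all fields containing $\kk$.

The proof of (a)$\Rightarrow$(b) starts with a rational curve in $X$ through the images of the given points. A lift of its affine part to $Y$ is unique up to one scalar, so in general it misses these points. Attaching a rational curve of degree $\delta$ at the point $t=b$ and smoothing the node multiplies the lift, in the limit, by $(t-b)^\delta$. This supplies the missing parameters. The smoothing of combs is due to Koll\'ar, Miyaoka and Mori \cite{KMM92}, and the interpolation on $X$ is due to Hassett and Tschinkel \cite{HT06}. The closest earlier work on $\A^1$-curves is that of Chen and Zhu \cite{CZ18,CZ19}, who obtain $\A^1$-connectedness and strong approximation for several classes of open varieties by smoothing logarithmic combs. The converse implication rests on Mori's bend-and-break.

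Section \ref{sec:prelim} lists the facts on rational curves that we use. The two directions of Theorem \ref{mthm} are proved in Sections \ref{sec:lines} and \ref{sec:converse}. Theorem \ref{thm:affine} is proved in Appendix A (Section \ref{app:affine}), and the relation with Galois theory in Appendix B (Section \ref{app:BB}).

\section{Preliminaries}\label{sec:prelim}
For a line bundle $L$ on a variety $X$, let $\varrho\colon Y_L\to X$ be the complement of the zero section in the total space of $L^{-1}$. If $X$ is projective and $L$ is ample, then $Y_L$ is the punctured cone over $(X,L)$. A lift of a morphism $g\colon T\to X$ to $Y_L$ is the same as a nowhere vanishing section of $g^*L^{-1}$. Two lifts differ by a unit of $\cO(T)$.

We need the following case of weak approximation at places of good reduction \cite{HT06}, namely the case of the constant family $X\times\PP^1\to\PP^1$.

\begin{thm}\label{thm:HT}
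Let $X$ be a smooth projective rationally connected variety and $S\subset\PP^1$ a finite closed subscheme. Then every morphism $S\to X$ extends to a morphism $\PP^1\to X$.
\end{thm}

The next statement is standard deformation theory, see \cite[Section II.1]{Kol96}.

\begin{prop}\label{prop:def}
Let $\cC\to T$ be a flat projective family of nodal curves over a smooth variety, and let $S\times T\subset\cC$ be a closed $T$-subscheme, with $S$ finite. Let $X$ be a smooth projective variety and $\varphi\colon S\to X$ a morphism. The pairs $(\tau,g)$, where $\tau\in T$ and $g\colon\cC_\tau\to X$ satisfies $g|_S=\varphi$, form a $T$-scheme $M$ which is a countable union of open subschemes of finite type. The tangent space at $g$ to the fiber $M_\tau$ is $H^0(\cC_\tau,g^*T_X\otimes I_S)$. If $H^1(\cC_\tau,g^*T_X\otimes I_S)=0$, then $M\to T$ is smooth at $(\tau,g)$.
\end{prop}

For a single curve $C$ we write $M=\Mor(C,X;\varphi)$. A morphism $k\colon\PP^1\to X$ is \emph{free} if $H^1(\PP^1,k^*T_X(-1))=0$. The free morphisms form a smooth open subset of $\Mor(\PP^1,X)$, on which the evaluation $k\mapsto k(\infty)$ is smooth \cite[Section II.3]{Kol96}.

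Since $\kk$ is uncountable, a variety is not a countable union of proper closed subsets. We use this in the following form.
\begin{itemize}
\item[$(*)$] If the images of countably many morphisms of varieties $M_i\to X$ cover a dense open subset of $X$, then one of these morphisms is dominant.
\end{itemize}

Finally, we recall Mori's bend-and-break \cite[Section II.5]{Kol96} and the theorem of Graber, Harris and Starr on the maximal rationally connected quotient \cite[Corollary 1.4]{GHS03}.

\begin{thm}\label{thm:BaB}
{\rm(i)} Let $C$ be a smooth projective curve, $c\in C$, and let $g\colon C\to Q$ be a nonconstant morphism to a projective variety. If $\Mor(C,Q;g|_{\{c\}})$ has positive dimension at $g$, then a rational curve in $Q$ passes through $g(c)$.

{\rm(ii)} A projective variety which is not rationally connected admits a dominant rational map to a smooth projective variety $Q$ of positive dimension which is not uniruled. A very general point of $Q$ lies on no rational curve.
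\end{thm}

\section{Affine lines on cones}\label{sec:lines}
We fix a coordinate $t$ on $\A^1=\PP^1\setminus\{\infty\}$ and a finite closed subscheme $S=\Spec A\subset\A^1$, where $A=\kk[t]/(q)$ and $q$ is monic of degree $\ell\ge1$. The group of units $A^\times$ is an algebraic group, open in the vector space $A$. It is the product of a torus and a vector group. Hence for any integer $\delta\ne0$ the map $\mu\mapsto\mu^\delta$ on $A^\times$ is \'etale and surjective.

\subsection{Technical lemmas}

\begin{lem}\label{lem:handle}
Let $X$ be a smooth projective rationally connected variety, $U\subset X$ a dense open subset, and $\varphi\colon S\to X$ a morphism. Then there is $g_0\colon\PP^1\to X$ such that
\[
g_0|_S=\varphi,\qquad g_0(\infty)\in U,\qquad H^1(\PP^1,g_0^*T_X(-S))=0 .
\]
\end{lem}

\begin{proof}
By Theorem \ref{thm:HT} applied to $S\sqcup\{\infty\}$, evaluation at $\infty$ maps $\Mor(\PP^1,X;\varphi)$ onto $X$. By $(*)$ its restriction to some subvariety is dominant. By generic smoothness, this subvariety has a point $g_0$ with $g_0(\infty)\in U$ at which the differential of the evaluation is surjective. So the global sections of $g_0^*T_X(-S)$ generate its fiber at $\infty$. This bundle is therefore a sum of line bundles of nonnegative degrees, and its $H^1$ vanishes.
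\end{proof}

Put $r=\ell+1$. For $b=(b_1,\dots,b_r)\in\A^r$ let $h_b=\prod_{j}(t-b_j)$.

\begin{lem}\label{lem:poly}
Let $\mu\in A^\times$ and let $\Sigma\subset\A^1$ be finite. There is a point $b^0\in\A^r$, with pairwise distinct coordinates outside $\Sigma\cup S$, such that $h_{b^0}|_S=\mu$. The map $\A^r\to A$, $b\mapsto h_b|_S$, is smooth at $b^0$.
\end{lem}

\begin{proof}
Choose a monic polynomial $h$ of degree $r$ with $h|_S=\mu$. It is coprime to $q$. For $c\in\kk$ the polynomial $h+cq$ is monic of degree $r$ and restricts to $\mu$. Its roots lie outside $S$ and are the solutions of $-h/q=c$. The rational function $-h/q$ is nonconstant, so for general $c$ these roots are simple and avoid $\Sigma$. We take them as the coordinates of $b^0$.

The map $b\mapsto h_b$ to the affine space of monic polynomials of degree $r$ is \'etale at $b^0$, since the roots are distinct. Restriction to $S$ is a surjective affine map from this space to $A$, since $r\ge\ell$.
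\end{proof}

\subsection{Smoothing combs with a prescribed lift}

\begin{prop}\label{prop:main}
Let $X$ be a smooth projective rationally connected variety, and let $L$ be a line bundle which has nonzero degree on some free rational curve in $X$. Then every morphism $\psi\colon S\to Y_L$ extends to a morphism $\A^1\to Y_L$.
\end{prop}

\begin{proof}
\emph{Step 1: the handle.} Let $R\subset\Mor(\PP^1,X)$ be a nonempty irreducible open set of free morphisms on which $L$ has degree $\delta\ne0$. The map $R\to X$, $k\mapsto k(\infty)$, is smooth. Let $U$ be its image, a dense open subset of $X$.

Apply Lemma \ref{lem:handle} to $U$ and $\varphi=\varrho\circ\psi$, obtaining $g_0$. The set $\Sigma=\A^1\setminus g_0^{-1}(U)$ is finite. Since $\Pic\A^1=0$, the restriction $g_0|_{\A^1}$ has a lift $\gamma_0\colon\A^1\to Y_L$. Write
\[
\gamma_0|_S=\lambda_0\cdot\psi,\qquad\lambda_0\in A^\times .
\]
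Choose $\mu\in A^\times$ with $\lambda_0\mu^\delta=1$, and let $b^0$ be as in Lemma \ref{lem:poly}.

\smallskip
\emph{Step 2: a family of combs.} Let $B\subset\A^r$ be the open set of points with pairwise distinct coordinates outside $\Sigma\cup S$. Put $T=B\times\A^r$, with coordinates $(b,\eps)$. Let $\cC$ be the blowup of $\PP^1\times T$ along the pairwise disjoint smooth subvarieties
\[
Z_j=\{t=b_j,\ \eps_j=0\},\qquad j=1,\dots,r .
\]
Then $\cC\to T$ is a flat projective family of nodal curves which contains $S\times T$. Its fiber over $(b,\eps)$ consists of the \emph{handle} $\PP^1$ and of one \emph{tooth} for every $j$ with $\eps_j=0$. This tooth is a projective line with coordinate $(t-b_j)/\eps_j$, and its point $\infty$ is attached to the point $b_j$ of the handle.

Let $M\to T$ be the scheme of Proposition \ref{prop:def} for this family and for $\varphi$. Consider also
\[
N=\{(b,k_1,\dots,k_r)\in B\times R^r\ :\ k_j(\infty)=g_0(b_j)\ \text{for all }j\}.
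\]
The projection $N\to B$ is smooth and surjective. Mapping the handle by $g_0$ and the $j$th tooth by $k_j$ defines a morphism $\iota\colon N\to M$ over $B\times\{0\}$. Choose $n_0\in N$ over $b^0$ and put $m_0=\iota(n_0)$. For the corresponding morphism $g$ from the comb to $X$ there is an exact sequence
\[
0\to\bigoplus_{j}k_j^*T_X(-\infty)\to g^*T_X\otimes I_S\to g_0^*T_X(-S)\to0 .
\]
The outer terms have no $H^1$. Hence $M\to T$ is smooth at $m_0$.

Replace $M$ by an irreducible open neighborhood of $m_0$ which is smooth over $T$ and on which each of the smooth divisors $\{\eps_j=0\}$ is irreducible. Whenever we shrink $M$, we replace $N$ by $\iota^{-1}(M)$.

\smallskip
\emph{Step 3: lifting the universal morphism.} Let $\cC_M=\cC\times_TM$, and let $G\colon\cC_M\to X$ be the universal morphism. Since $M\to T$ is smooth, $\cC_M$ is the blowup of $\PP^1\times M$ along the preimages $Z_j'$ of the $Z_j$. These are smooth, irreducible and of codimension two. Let $E_j$ be the exceptional divisor over $Z'_j$, and let $D=\{\infty\}\times M$. Then
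\[
\Pic\cC_M=\Pic M\oplus\mathbb Z[D]\oplus\bigoplus_j\mathbb Z[E_j].
\]
After shrinking $M$ around $m_0$, the component of $G^*L$ in $\Pic M$ is trivial. On the $j$th tooth over $m_0$, the bundle $G^*L^{-1}$ has degree $-\delta$, the divisor $E_j$ has degree $-1$, and $D$ and the other $E_i$ have degree zero. Hence $G^*L^{-1}$ has a rational section $\sigma$ with
\begin{equation}\label{eq:div}
\operatorname{div}\sigma=\delta\,(E_1+\dots+E_r)-eD
\end{equation}
for some integer $e$. Outside the support of this divisor, $\sigma$ defines a lift of $G$,
\[
\Gamma\colon(\A^1\times M)\setminus(Z_1'\cup\dots\cup Z_r')\longrightarrow Y_L .
\]
If all coordinates $\eps_j(m)$ of a point $m\in M$ are nonzero, then $\Gamma(\cdot,m)$ is defined on the whole of $\A^1$.

The domain of $\Gamma$ contains $S\times M$, where both $\Gamma$ and $\psi$ lift $\varphi$. So there is a morphism $\lambda\colon M\to A^\times$ such that
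\[
\Gamma(\cdot,m)|_S=\lambda(m)\cdot\psi .
\]
Let $\bar\lambda\colon M\to A^\times/\kk^\times$ be the induced morphism.

\smallskip
\emph{Step 4: the lift along the combs.} Let $n\in N$ lie over $b\in B$. The handle of the fiber of $\cC_M$ over $\iota(n)$ meets $E_j$ transversally at the single point $t=b_j$. By \eqref{eq:div}, the restriction of $\sigma$ to the affine part of this handle is a rational section of $g_0^*L^{-1}$ with divisor $\delta\sum_j[b_j]$. The section $h_b^\delta\gamma_0$ has the same divisor, so the two differ by a nonzero constant. Consequently,
\begin{equation}\label{eq:lambda}
\bar\lambda(\iota(n))=\lambda_0\cdot(h_b|_S)^\delta\quad\text{in } A^\times/\kk^\times .
\end{equation}
Since $N$ is reduced, this is an equality of morphisms. By the choice of $b^0$ we get $\bar\lambda(m_0)=1$. Moreover, $N\to B$ is smooth, $b\mapsto h_b|_S$ is smooth at $b^0$, and the $\delta$th power map is \'etale. So \eqref{eq:lambda} shows that $\bar\lambda\circ\iota$ is smooth at $n_0$.

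\smallskip
\emph{Step 5: smoothing.} Consider the morphism of smooth varieties
\[
\Phi=(\eps,\bar\lambda)\colon M\to\A^r\times(A^\times/\kk^\times),\qquad\Phi(m_0)=(0,1).
\]
The differential $d\eps$ at $m_0$ is surjective, because $M\to T$ is smooth. Its kernel contains $d\iota(T_{n_0}N)$, on which $d\bar\lambda$ is surjective by Step 4. Hence $\Phi$ is smooth at $m_0$, and its image contains a neighborhood of $(0,1)$. This neighborhood meets $(\A^1\setminus\{0\})^r\times\{1\}$.

Thus there is $m\in M$ with all $\eps_j(m)\ne0$ and $\lambda(m)=c\in\kk^\times$. The morphism $c^{-1}\Gamma(\cdot,m)\colon\A^1\to Y_L$ extends $\psi$.
\end{proof}

\subsection{High transitivity}

\begin{proof}[Proof of {\rm(a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d)} and of the last assertion of Theorem \ref{mthm}]
Assume (a). Let $\pi\colon X'\to X$ be a projective resolution of singularities, with $X'=X$ if $X$ is smooth. Then $X'$ is rationally connected. Put $L'=\pi^*L$.

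Pick $x'\in X'$ and apply Lemma \ref{lem:handle} to a reduced point mapping to $x'$, with $U=X'\setminus\pi^{-1}(\pi(x'))$. We get a free rational curve which is not contracted by $\pi$. Since $L$ is ample, $L'$ has positive degree on it. So Proposition \ref{prop:main} applies to $(X',L')$. For smooth $X$ this proves the last assertion of the theorem.

In general, the natural morphism $Y_{L'}\to Y$ is surjective. Given $m\ge2$ distinct points of $Y$, lift them to $Y_{L'}$ and apply Proposition \ref{prop:main} with $S$ a set of $m$ reduced points. Composing with $Y_{L'}\to Y$ gives (b).

Assume (b), and let $(y_i)$ and $(y_i')$ be two $m$-tuples of distinct points of $Y$. Choose $\gamma\colon\A^1\to Y$ and $a_i\in\A^1$ with $\gamma(a_i)=y_i'$. As $Y$ is quasiaffine, there is $u\in\cO(Y)$ with $u(y_i)=a_i$ for all $i$. The endomorphism $\gamma\circ u$ sends $y_i$ to $y_i'$. This proves (c), and (d) is a special case of (c).
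\end{proof}

\begin{exa}
It is essential that the polarization be integral. The quasihomogeneous surface $\{x^2+y^3+z^7=0\}\subset\A^3$ is a generalized cone over $\PP^1$ for a fractional divisor. A polynomial solution of its equation which avoids the origin has pairwise coprime coordinates. Since $\frac12+\frac13+\frac17<1$, such a solution is constant by the Mason--Stothers theorem. So the punctured surface contains no $\A^1$-curve, and (b) fails although the base is rational.
\end{exa}

\section{Transitivity implies rational connectedness}\label{sec:converse}

\begin{proof}[Proof of {\rm(d)$\Rightarrow$(a)} in Theorem \ref{mthm}]
Suppose that $\End(Y)$ is $2$-transitive and that $X$ is not rationally connected. Let $\pi\colon X\dashrightarrow Q$ be as in Theorem \ref{thm:BaB}(ii), and let $X^\circ$ be its domain of definition. Choose $x_1\in X^\circ$ such that no rational curve in $Q$ passes through $z_1=\pi(x_1)$.

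Take a smooth affine curve $C_0$ which is locally closed in $Y$, and two distinct points $c_1,c_2\in C_0$. Let $C$ be the smooth completion of $C_0$. For every $x_2\in X^\circ\setminus\{x_1\}$ there is $f\in\End(Y)$ with $\varrho(f(c_i))=x_i$ for $i=1,2$. The map $\pi\circ\varrho\circ f|_{C_0}$ is defined at $c_1$ and $c_2$, and it extends to a morphism
\[
g\colon C\to Q,\qquad g(c_1)=z_1,\quad g(c_2)=\pi(x_2).
\]
Hence the image of the evaluation map
\[
\Mor(C,Q;c_1\mapsto z_1)\to Q,\qquad g\mapsto g(c_2),
\]
contains a dense open subset of $Q$. By $(*)$, some subvariety of this scheme dominates $Q$. This subvariety has positive dimension, and it contains a morphism $g$ with $g(c_2)\ne z_1$, which is thus nonconstant. By Theorem \ref{thm:BaB}(i) a rational curve passes through $z_1$, a contradiction.
\end{proof}

\section{Appendix A: Endomorphisms of affine varieties}\label{app:affine}
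The following lemma is an affine version of bend-and-break. Its proof is an algebraic form of the rescaling argument of Zalcman and Brody.

\begin{lem}\label{lem:rescale}
Let $V$ be an affine variety, let $C$ and $T$ be smooth affine curves, and let $F\colon C\times T\to V$ be a morphism. Suppose that $F(c_1,\cdot)$ is constant and $F(c_2,\cdot)$ is nonconstant for some $c_1,c_2\in C$. Then $V$ contains an $\A^1$-curve.
\end{lem}

\begin{proof}
Embed $V$ as a closed subset of $\A^n$ so that $F(c_1,\cdot)=0$. Write $F=\sum_{i=1}^kf_i\otimes v_i$, where the $f_i\in\cO(C)$ are linearly independent and $v_i\in\cO(T)^n$. Expanding the $f_i$ in a local parameter $z$ at $c_1$ gives
\[
F=\sum_{j\ge1}a_jz^j,\qquad a_j\in\cO(T)^n .
\]
The expansions of the $f_i$ are linearly independent, so the $a_j$ span the same finite-dimensional vector space as the $v_i$. This space contains the nonconstant vector $F(c_2,\cdot)$. Hence some $a_j$ has a pole at some point $\tau$ of the smooth completion of $T$.

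Let $\eps$ be a local parameter at $\tau$, and let $\nu_j$ be the least order at $\tau$ of a coordinate of $a_j$. The $\nu_j$ are bounded below, and one of them is negative. So $\alpha=\max_j(-\nu_j/j)$ exists and is a positive rational number. Replacing $\eps$ by a root of $\eps$, we may assume that $\alpha$ is an integer. The substitution $z=\eps^\alpha t$ turns $F$ into
\[
\sum_{j\ge1}a_j\eps^{\alpha j}t^j .
\]
The orders $\nu_j+\alpha j$ of the coefficients are nonnegative, tend to infinity, and vanish for some $j$. Therefore this series lies in $\kk[[\eps,t]]^n$, and its reduction modulo $\eps$ is a nonconstant polynomial map $\A^1\to\A^n$. Expansion, substitution and reduction are ring homomorphisms, so this map satisfies the equations of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
If any $m$ points lie on an $\A^1$-curve, then $\End(V)$ is $m$-transitive by the argument used for (b)$\Rightarrow$(c).

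Conversely, let $\End(V)$ be $m$-transitive, hence $2$-transitive. Take a smooth affine curve $C$ which is locally closed in $V$, and distinct points $c_1,c_2\in C$. Fix a closed embedding $V\subset\A^n$, and exhaust $\cO(C)$ by a sequence of finite-dimensional subspaces. The morphisms $g\colon C\to V$ with $g(c_1)=c_1$ and with coordinates in one such subspace form an affine scheme of finite type. By $2$-transitivity, the values $g(c_2)$ on these countably many schemes cover $V\setminus\{c_1\}$. By $(*)$, one of the schemes contains a smooth affine curve $T$ on which $g(c_2)$ is nonconstant.

Lemma \ref{lem:rescale} now gives a nonconstant morphism $\gamma\colon\A^1\to V$. Choose $m$ distinct points in its image. An endomorphism $f$ sends them to any prescribed $m$ distinct points, and the image of $f\circ\gamma$ is an $\A^1$-curve through the latter.
\end{proof}

\section{Appendix B: Ellipticity and the Beckmann--Black problem}\label{app:BB}
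The \emph{Beckmann--Black problem} for a finite group $G$ and a field $F$ asks whether every Galois extension of $F$ with group $G$ is the fiber, over an unramified rational point, of a geometrically integral $G$-cover of $\PP^1_F$. Colliot-Th\'el\`ene \cite{CT00} solved it over large fields of characteristic zero by means of rational curves on models of linear quotients. To our knowledge it is open over general extensions of $\kk$. We follow his approach, with a spray providing the curves.

\begin{prop}\label{prop:BB}
Let $V$ be a faithful representation of a nontrivial finite group $G$, and let $X$ be a smooth projective variety birational to $V/G$. If $X$ is elliptic, then the Beckmann--Black problem for $G$ has an affirmative answer over every field $F\supset\kk$.
\end{prop}

Such an $X$ is unirational. By \cite[Proposition 2.1]{KZ23}, the hypothesis holds as soon as some punctured cone over $X$ is elliptic.

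\begin{proof}
Choose dense open sets $V^\circ\subset V$ and $U\subset X$ such that the quotient map $V^\circ\to U$ is a $G$-torsor. Let $(E,p,s)$ be a dominating spray on $X$, and let $W\to s^{-1}(U)$ be the pullback of this torsor by $s$. Its restriction to the zero section over $U$ is the connected torsor $V^\circ$. Hence $W$ is irreducible.

We first show that the generic fiber of the composition $W\to E\xrightarrow{p}X$ is geometrically integral. View $\kk(X)$ as a subfield of $\kk(W)$ via $p$, and let $K'$ be its algebraic closure there. Let $H$ be the kernel of the action of $G$ on $K'$. Since $\kk(E)$ is purely transcendental over $\kk(X)$, the extension $K'/\kk(X)$ is Galois with group $G/H$, and
\[
\kk(W)^H=K'\cdot\kk(E).
\]
Let $X_1$ and $X_2$ be the normalizations of $X$ in $K'$ and in $\kk(V)^H$, with branch loci $D_1$ and $D_2$. The open set $E^\circ$ where $s$ is smooth contains the zero section. Over $E^\circ$, both $p^*X_1$ and $s^*X_2$ are the normalization of $E^\circ$ in $\kk(W)^H$. Branch loci commute with smooth base change, so
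\[
p^{-1}(D_1)\cap E^\circ=s^{-1}(D_2)\cap E^\circ .
\]
If $x\in D_1$, then $s$ maps a neighborhood of the origin of $E_x$ into the proper closed subset $D_2$. This contradicts domination at $x$. So $X_1\to X$ is \'etale. A smooth projective unirational variety is simply connected \cite{Ser59}, whence $K'=\kk(X)$, as claimed. It follows that the fibers of $W\to X$ are geometrically integral over a dense open set $U'\subset U$.

Now let $F'/F$ be a Galois extension with group $G$. By Hilbert's Theorem 90, the twist of $V_F$ by the torsor $\Spec F'$ is an affine space over $F$, so its $F$-points are dense. Hence there is $x\in U'(F)$ over which the fiber of $V^\circ\to U$ is $\Spec F'$. Then $W_x$ is a geometrically integral $G$-torsor over a neighborhood of the origin in $E_x\cong\A^r_F$, and its fiber at the origin is $\Spec F'$.

If $r=1$ we are done. Otherwise, blow up the origin. The pullback of $W_x$ is smooth and geometrically integral, and it maps to the space $\PP_F^{r-1}$ of lines through the origin. Over an algebraic closure of $F$ this map has a section, given by a component of the preimage of the exceptional divisor. So its generic fiber is geometrically integral. Since $F$ is infinite, the restriction of $W_x$ to a general $F$-line through the origin is geometrically integral. It extends to the required $G$-cover of $\PP^1_F$.
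\end{proof}

\end{document}
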